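# Short proofs of the limit theorems behind the goodness-of-fit test for the Palm mark distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich, Lück and Schmidt constructed an asymptotic $\chi^2$-test for the typical mark of a $\beta$-mixing stationary marked point process observed in growing convex windows. The test rests on the mean square consistency of a smoothed covariance estimator and on a central limit theorem. We give short, self-contained proofs of both results. Consistency is obtained under the original assumptions, without moment measures of order three or four and without multi-point Palm distributions. The central limit theorem follows from one telescoping identity and dominated convergence, and one of its original mixing assumptions is not needed.

## 1. Introduction

A marked point process (MPP) describes a random pattern of sites, each of which carries a mark. If the marks depend on each other and on the sites, the covariances of the empirical mark frequencies are in general not multinomial, and a goodness-of-fit test has to estimate them. Heinrich, Lück and Schmidt [7] constructed such a test under $\beta$-mixing conditions. The main result proved in their paper is the mean square consistency of a smoothed covariance estimator [7, Theorem 3.5]. The test also requires a central limit theorem (CLT) [7, Theorem 3.1], which they prove in [6] by Bernstein's blocking method. Our aim is to give simpler proofs of both theorems at full strength.

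The consistency proof in [7] builds on a variance formula from [8]. It expands the variance into integrals against factorial moment measures of orders two, three and four. The fourth-order part is split into sixteen integrals, which are bounded by a Hahn decomposition and a sum over four lattice indices. Two further integrability results control the bias.

We instead keep the centered marks together in a signed random measure of mean zero. Up to a negligible term, the estimator is a bilinear form in two such measures. Its mean is an integral against a single finite measure. Its variance is that of a sum of local random variables, and one application of a covariance inequality bounds it. Variance bounds of this kind are familiar for lattice fields; Bolthausen [3] uses one for the quadratic term in his proof of the CLT. The covariance inequality is Yoshihara's [12], and we include its short proof.

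For the CLT we derive a differential equation for the characteristic function. This idea goes back to Stein [10] and Tikhomirov [11]; see [3] for random fields, [2] for point processes and [1] for general group actions. We also telescope, so that each lag is paired with its own mixing coefficient, as Rio [9] and Dedecker [4] do within Lindeberg's method. In view of the lattice CLT in [4], it is no surprise that one mixing assumption of [7] can be dropped. What we add is a shorter argument, in which the error is a dominated series whose terms tend to zero one by one. It needs no blocks, no ergodic theorem as in [4], and none of the truncation, tuned neighborhood radius and fourth-order estimate of [3].

Section 2 fixes the notation and proves the basic inequalities. The results are stated in Section 3 and proved in Section 4. No result of [6] or [7] is used.

## 2. Stationary marked point processes

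Let $\mathbf X_M=\sum_{n\ge1}\delta_{(X_n,M_n)}$ be a simple stationary MPP on $\mathbb R^d$ with marks in a Polish space $\mathbb M$. The unmarked process $\mathbf X=\sum_n\delta_{X_n}$ is assumed to have intensity $\lambda\in(0,\infty)$.

We write $|B|$ for the volume of a set, $\|x\|$ for the Euclidean norm, $|z|$ for the maximum norm of $z\in\mathbb Z^d$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Put $K_a=[-a,a]^d$ and $E_z=z+[-\frac12,\frac12)^d$. The letter $c$ denotes finite constants which may change from line to line. They never depend on the window index $k$, on lattice points, or on the radii $a,m,n$.

### 2.1. Palm mark distribution and observation windows

By stationarity, $\mathbb E\mathbf X_M(B\times C)=\lambda|B|P_M^{\mathbf o}(C)$ for a probability measure $P_M^{\mathbf o}$, the *Palm mark distribution*. Fix Borel sets $C_1,\dots,C_\ell\subset\mathbb M$ and define

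$$
g_i=\mathbf 1_{C_i}-P_M^{\mathbf o}(C_i),\qquad \xi_i=\sum_{n\ge1}g_i(M_n)\,\delta_{X_n}.
$$

The variation of the signed random measure $\xi_i$ is at most $\mathbf X$, and

$$
\mathbb E\int f\,d\xi_i=0\quad\text{for every bounded Borel function $f$ with bounded support.}\tag{2.1}
$$

A *convex averaging sequence* (CAS) is an increasing sequence of compact convex sets $W_k$ whose inradii $\varrho_k$ tend to infinity. We may assume $\varrho_k\ge\sqrt d$. Let $0\le r\le\varrho_k$ and scale $W_k$ about the center of an inball. By convexity, the copy scaled by $1+r/\varrho_k$ contains the $r$-neighborhood of $W_k$, while the $r$-neighborhood of the copy scaled by $1-r/\varrho_k$ lies in $W_k$. Therefore

$$
H_k=\{z\in\mathbb Z^d:E_z\cap W_k\neq\emptyset\}\quad\text{and}\quad\gamma_k(h)=|W_k\cap(W_k-h)|
$$

satisfy

$$
\frac{\#H_k}{|W_k|}\le\Bigl(1+\frac{\sqrt d}{\varrho_k}\Bigr)^d\le2^d,
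\qquad
\Bigl(1-\frac{\|h\|}{\varrho_k}\Bigr)^d\le\frac{\gamma_k(h)}{|W_k|}\le1\quad\text{for }\|h\|\le\varrho_k.\tag{2.2}
$$

### 2.2. The covariance measure of the centered marks

Suppose that $\mathbb E\mathbf X(E_{\mathbf o})^2<\infty$. For bounded Borel sets $B$, put

$$
\mu_{ij}(B)=\mathbb E\iint\mathbf 1_{E_{\mathbf o}}(x)\mathbf 1_B(y-x)\,\xi_j(dy)\,\xi_i(dx).
$$

Replacing $E_{\mathbf o}$ by a bounded Borel set $A$ multiplies this expectation by $|A|$. Indeed, after $g_i$ and $g_j$ are split into positive and negative parts, each resulting term is a locally finite, translation invariant measure in $A$. The usual extension from indicators gives

$$
\mathbb E\iint f(x,y)\,\xi_j(dy)\,\xi_i(dx)=\iint f(x,x+h)\,dx\,\mu_{ij}(dh)\tag{2.3}
$$

for every bounded Borel function $f$ with bounded support.

### 2.3. $\beta$-mixing coefficient and covariance inequality

The $\beta$-mixing coefficient of two $\sigma$-algebras is

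$$
\beta(\mathcal F,\mathcal G)=\tfrac12\sup\sum_{r,s}|\mathbb P(A_r\cap A'_s)-\mathbb P(A_r)\mathbb P(A'_s)|\le1,
$$

where $\{A_r\}\subset\mathcal F$ and $\{A'_s\}\subset\mathcal G$ range over the finite partitions of the sample space $\Omega$.

**Lemma 2.1** (Yoshihara [12]). *Let $1<p<\infty$ and $1<q\le\infty$ satisfy $1/p+1/q<1$. Let $f:\Omega^2\to\mathbb C$ be $\mathcal F\otimes\mathcal G$-measurable with $|f(\omega,\omega')|\le|U(\omega)V(\omega')|$, where $U\in L^p$ and $V\in L^q$. Then*

$$
\Bigl|\int f(\omega,\omega)\,\mathbb P(d\omega)-\iint f\,d\mathbb P\,d\mathbb P\Bigr|\le2\,\beta(\mathcal F,\mathcal G)^{1-1/p-1/q}\,\|U\|_p\|V\|_q .
$$

*In particular, if $U$ is $\mathcal F$-measurable and $V$ is $\mathcal G$-measurable, then*

$$
|\mathbb E\,UV-\mathbb EU\,\mathbb EV|\le2\,\beta(\mathcal F,\mathcal G)^{1-1/p-1/q}\,\|U\|_p\|V\|_q.\tag{2.4}
$$

*Proof.* On $\mathcal F\otimes\mathcal G$, let $Q_1$ be the image of $\mathbb P$ under $\omega\mapsto(\omega,\omega)$ and let $Q_2=\mathbb P\times\mathbb P$. The measure $\nu=|Q_1-Q_2|\le Q_1+Q_2$ has mass $2\beta(\mathcal F,\mathcal G)$, because the finite unions of rectangles form a generating algebra. Put $1/s=1/p+1/q$. By Hölder's inequality, $f$ has norm at most $\|U\|_p\|V\|_q$ in both $L^s(Q_1)$ and $L^s(Q_2)$, and

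$$
\int|f|\,d\nu\le\bigl(2\beta(\mathcal F,\mathcal G)\bigr)^{1-1/s}\Bigl(\int|f|^s\,d(Q_1+Q_2)\Bigr)^{1/s}.\qquad\square
$$

Let $\mathcal A(B)$ be the $\sigma$-algebra generated by the marked points located in $B$. As in [7], let $c_0\ge1$ be a constant and $\beta^*$ a non-increasing function such that

$$
\beta\bigl(\mathcal A(K_a),\mathcal A(K_{a+b}^c)\bigr)\le\beta^*(b)\qquad\text{for }\tfrac12\le a\le b/c_0.\tag{2.5}
$$

**Condition $\beta^*(\delta)$.** For the given $\delta>0$,

$$
\mathbb E\mathbf X([0,1]^d)^{2+\delta}<\infty\quad\text{and}\quad\int_1^\infty r^{d-1}\beta^*(r)^{\delta/(2+\delta)}\,dr<\infty .
$$

Whenever this condition is in force, we write $p=2+\delta$ and $\varepsilon=1-2/p=\delta/(2+\delta)$. We measure the dependence between a cube and its distant translates by

$$
\theta_a(n)=\beta\Bigl(\mathcal A(K_a),\ \mathcal A\Bigl(\bigcup_{y\in\mathbb Z^d,\ |y|\ge n}(y+K_a)\Bigr)\Bigr).
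$$

By stationarity, this coefficient is unchanged if both sets are shifted by the same vector. Condition $\beta^*(\delta)$ implies that

$$
\sum_{y\in\mathbb Z^d}\theta_a(|y|)^\varepsilon\le c\,a^d\qquad\text{for all }a\ge\tfrac12.\tag{2.6}
$$

Indeed, the terms with $|y|\le4c_0a$ contribute at most $ca^d$. For $n>4c_0a$, the union above lies outside $K_{a+n/2}$, so that $\theta_a(n)\le\beta^*(n/2)$. The remaining terms thus contribute at most $c\sum_{n\ge3}n^{d-1}\beta^*(n/2)^\varepsilon<\infty$.

## 3. Results

Throughout, $\{W_k\}$ is an arbitrary CAS.

### 3.1. Central limit theorem

Let $\mathbf Y_k=(Y_k(C_1),\dots,Y_k(C_\ell))^\top$, where

$$
Y_k(C_i)=\frac1{\sqrt{|W_k|}}\sum_{n\ge1}\mathbf 1_{W_k}(X_n)\bigl(\mathbf 1_{C_i}(M_n)-P_M^{\mathbf o}(C_i)\bigr)=\frac{\xi_i(W_k)}{\sqrt{|W_k|}} .
$$

**Theorem 3.1.** *If Condition $\beta^*(\delta)$ holds for some $\delta>0$, then the limits $\sigma_{ij}=\lim_k\mathbb E\,Y_k(C_i)Y_k(C_j)$ exist and*

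$$
\mathbf Y_k\xrightarrow{\ \mathrm D\ }\mathcal N_\ell(\mathbf o,\boldsymbol\Sigma),\qquad\boldsymbol\Sigma=(\sigma_{ij})_{i,j=1}^\ell .
$$

This contains [7, Theorem 3.1]. That theorem assumes in addition that, for $\frac12\le b/c_0\le a$, the left side of (2.5) is at most $a^{d-1}\beta^{**}(b)$, where $r^{2d-1}\beta^{**}(r)\to0$.

### 3.2. Representation of the asymptotic covariance matrix

**Lemma 3.1.** *Under Condition $\beta^*(\delta)$, the set function $\mu_{ij}$ extends to a signed measure of finite total variation on $\mathbb R^d$. The limit $\sigma_{ij}$ exists and equals $\mu_{ij}(\mathbb R^d)$.*

### 3.3. Estimation of the asymptotic covariance matrix

The kernel, the bandwidths and the estimator are those of [7].

**Condition $(wb)$.** The kernel $w:\mathbb R\to[0,m_w]$ is a bounded symmetric Borel function. It vanishes outside a bounded interval $[-r_w,r_w]$, and it is continuous at $0$ with $w(0)=1$. The bandwidths $b_k>0$ satisfy

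$$
b_k\le\frac{\varrho_k}{2d\,r_w|W_k|^{1/d}},\qquad b_k\to0,\qquad b_k^d|W_k|\to\infty,\qquad b_k^{3d/2}|W_k|\to0 .
$$

Put $a_k=b_k|W_k|^{1/d}$ and

$$
r_k(x,y)=\frac{\mathbf 1_{W_k}(x)\mathbf 1_{W_k}(y)}{\gamma_k(y-x)}\,w\Bigl(\frac{\|y-x\|}{a_k}\Bigr),
$$

with $r_k=0$ wherever the kernel factor vanishes. The estimator $\widehat{\boldsymbol\Sigma}_k$ has the entries

$$
(\widehat\sigma_{ij})_k=\frac1{|W_k|}\sum_n\mathbf 1_{W_k}(X_n)\bigl(\mathbf 1_{C_i\cap C_j}(M_n)-P_M^{\mathbf o}(C_i)P_M^{\mathbf o}(C_j)\bigr)+\sum_{m\ne n}r_k(X_m,X_n)\,g_i(M_m)g_j(M_n).
$$

The next statement is [7, Theorem 3.5].

**Theorem 3.2.** *Assume Condition $(wb)$ and, for some $\delta>0$,*

$$
\mathbb E\mathbf X([0,1]^d)^{4+\delta}<\infty\quad\text{and}\quad\int_1^\infty r^{d-1}\beta^*(r)^{\delta/(4+\delta)}\,dr<\infty.\tag{3.1}
$$

*Then $\mathbb E\bigl((\widehat\sigma_{ij})_k-\sigma_{ij}\bigr)^2\to0$ for all $i,j$.*

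Since (3.1) implies Condition $\beta^*(\delta/2)$, the two theorems and Slutsky's lemma give the limit law of the test statistic.

**Corollary 3.3.** *If the assumptions of Theorem 3.2 hold and $\boldsymbol\Sigma$ is invertible, then $\widehat{\boldsymbol\Sigma}_k$ is invertible with probability tending to one, and*

$$
\mathbf Y_k^\top\widehat{\boldsymbol\Sigma}_k^{-1}\mathbf Y_k\xrightarrow{\ \mathrm D\ }\chi^2_\ell .
$$

## 4. Proofs

We use repeatedly that, by Minkowski's inequality, $\|\mathbf X(B)\|_q\le N\|\mathbf X(E_{\mathbf o})\|_q$ if $B$ is covered by $N$ cells $E_z$.

### 4.1. Proof of Lemma 3.1

For a bounded Borel set $B$, write

$$
\mu_{ij}(B)=\sum_{z\in\mathbb Z^d}\mathbb E\int_{E_{\mathbf o}}\int_{E_z}\mathbf 1_B(y-x)\,\xi_j(dy)\,\xi_i(dx).
$$

Let $f_z(\omega,\omega')$ be the double integral with $\xi_i$ evaluated at $\omega$ and $\xi_j$ at $\omega'$. This function is $\mathcal A(E_{\mathbf o})\otimes\mathcal A(E_z)$-measurable and bounded in modulus by $\mathbf X(E_{\mathbf o})(\omega)\,\mathbf X(E_z)(\omega')$. Its integral over $\omega'$ vanishes by (2.1). Hence Lemma 2.1 and (2.6) give

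$$
|\mu_{ij}(B)|\le2\|\mathbf X(E_{\mathbf o})\|_p^2\sum_z\theta_{1/2}(|z|)^\varepsilon<\infty .
$$

The bound does not depend on $B$, so the total variation is finite. By (2.3), (2.2) and dominated convergence,

$$
\mathbb E\,Y_k(C_i)Y_k(C_j)=\int\frac{\gamma_k(h)}{|W_k|}\,\mu_{ij}(dh)\longrightarrow\mu_{ij}(\mathbb R^d).\qquad\square
$$

### 4.2. Proof of Theorem 3.1

By the Cramér–Wold device, it suffices to consider $S=u^\top\mathbf Y_k$ with $\sum_j|u_j|\le1$. Put $v=|W_k|$ and $\eta_z=\sum_ju_j\,\xi_j(W_k\cap E_z)$. Then

$$
S=v^{-1/2}\sum_{z\in H_k}\eta_z,\qquad\mathbb E\eta_z=0,\qquad|\eta_z|\le\mathbf X(E_z).
$$

Lemma 3.1 shows that $\sigma_k^2=\mathbb ES^2\to u^\top\boldsymbol\Sigma u$. Let $\varphi_k(t)=\mathbb Ee^{\mathrm itS}$ and $\Delta_k(t)=\varphi_k'(t)+t\sigma_k^2\varphi_k(t)$. We have

$$
e^{\sigma_k^2t^2/2}\varphi_k(t)-1=\int_0^te^{\sigma_k^2s^2/2}\Delta_k(s)\,ds
\quad\text{and}\quad|\Delta_k(s)|\le\sigma_k+|s|\sigma_k^2 .
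$$

By bounded convergence and Lévy's continuity theorem, it is therefore enough to prove that $\Delta_k(t)\to0$ for each fixed $t$. Constants may now depend on $t$.

**The identity.** For $z\in H_k$ and $n\ge0$, define

$$
D_{z,n}=\sum_{|y-z|=n}\eta_y,\qquad S_{z,n}=v^{-1/2}\sum_{|y-z|\ge n}\eta_y,\qquad G_{z,n}=\int_0^1e^{\mathrm it(sS_{z,n}+(1-s)S_{z,n+1})}\,ds .
$$

Then $|G_{z,n}|\le1$. Since $S_{z,0}=S$ and $S_{z,n}=0$ for large $n$,

$$
e^{\mathrm itS}-1=\sum_{n\ge0}\bigl(e^{\mathrm itS_{z,n}}-e^{\mathrm itS_{z,n+1}}\bigr)=\mathrm itv^{-1/2}\sum_{n\ge0}D_{z,n}G_{z,n}.
$$

Insert this into $\varphi_k'(t)=\mathrm iv^{-1/2}\sum_z\mathbb E\,\eta_z(e^{\mathrm itS}-1)$, and use $\sigma_k^2=v^{-1}\sum_z\sum_n\mathbb E\,\eta_zD_{z,n}$. The result is

$$
\Delta_k(t)=\frac tv\sum_{z\in H_k}\sum_{n\ge0}\mathbb E\bigl[\eta_zD_{z,n}\bigl(\varphi_k(t)-G_{z,n}\bigr)\bigr].\tag{4.1}
$$

Let $e_k(n)$ be the maximum over $z\in H_k$ of the modulus of the expectation in (4.1). By (2.2), $|\Delta_k(t)|\le c\sum_ne_k(n)$. We apply dominated convergence to this series.

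**The series is dominated.** The variable $\eta_z$ is centered, and $D_{z,n}(\varphi_k(t)-G_{z,n})$ depends only on the cells $E_y$ with $|y-z|\ge n$. So (2.4) with exponents $(p,p)$ gives

$$
e_k(n)\le c\,\#\{y\in\mathbb Z^d:|y|=n\}\;\theta_{1/2}(n)^\varepsilon .
$$

This bound does not depend on $k$ and is summable by (2.6).

**Each term tends to zero.** Fix integers $m>n$, put $F=e^{\mathrm itS_{z,m}}$, and define $R$ by

$$
\varphi_k(t)-G_{z,n}=(\mathbb EF-F)+R .
$$

Both $e^{\mathrm itS}$ and $G_{z,n}$ differ from $F$ by at most $|t|v^{-1/2}\mathbf X(z+K_m)$. Hence $\mathbb E|R|\le cm^dv^{-1/2}$. Since $|R|\le4$, it follows that $\|R\|_{1/\varepsilon}\le c\,(m^dv^{-1/2})^\varepsilon$.

The product $\eta_zD_{z,n}$ is $\mathcal A(z+K_{n+1})$-measurable and satisfies $\|\eta_zD_{z,n}\|_{p/2}\le c(n+1)^d$. Apply (2.4) with exponents $(p/2,\infty)$ to the term containing $\mathbb EF-F$, and Hölder's inequality to the term containing $R$. This yields

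$$
e_k(n)\le c\,(n+1)^d\bigl(\theta_{n+1}(m)^\varepsilon+(m^dv^{-1/2})^\varepsilon\bigr).
$$

Let first $k\to\infty$ and then $m\to\infty$. As $\theta_{n+1}(m)\to0$ by (2.6), we obtain $e_k(n)\to0$. $\square$

**Remark.** It is noted in [7] that the CLT there remains true if (2.5) is required only for $a=\frac12$, and also if $\beta$ is replaced by the strong mixing coefficient $\alpha$. The proof above covers these variants.

It uses (2.6) only for $a=\frac12$ and to obtain $\theta_a(m)\to0$ for fixed $a$. The latter also follows from the assumption on $\beta^{**}$, or its $\alpha$-analogue, applied to the cubes $K_{b/c_0}$. Inequality (2.4) holds with $\alpha$ in place of $\beta$ and another absolute constant in place of $2$ (Davydov's inequality, see [5, Section 1.2]). Finally, Lemma 3.1 is needed only for the convergence of the covariances, which can instead be read from

$$
\mathbb E\,Y_k(C_i)Y_k(C_j)=\sum_{h\in\mathbb Z^d}\frac1{|W_k|}\sum_{z\in H_k}\mathbb E\,\xi_i(W_k\cap E_z)\,\xi_j(W_k\cap E_{z+h}).
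$$

The $h$th term is bounded by $c\,\theta_{1/2}(|h|)^\varepsilon$. It converges to $\mathbb E\,\xi_i(E_{\mathbf o})\xi_j(E_h)$, because the scaling argument of Section 2.1 shows that $\#H_k/|W_k|\to1$ and that $E_z\cup E_{z+h}\subset W_k$ for all but $o(|W_k|)$ indices $z\in H_k$.

### 4.3. Proof of Theorem 3.2

By (3.1), Condition $\beta^*(\delta/2)$ holds. Accordingly, take $p=2+\delta/2$ and $\varepsilon=1-2/p=\delta/(4+\delta)$, and note that $\mathbf X(E_{\mathbf o})\in L^{2p}$. Condition $(wb)$ gives

$$
r_wa_k\le\frac{\varrho_k}{2d},\qquad a_k\to\infty,\qquad\frac{a_k^{3d}}{|W_k|}=\bigl(b_k^{3d/2}|W_k|\bigr)^2\to0.\tag{4.2}
$$

By (2.2) and the first of these relations, $\gamma_k(h)\ge|W_k|/2$ for $\|h\|\le r_wa_k$. Hence $0\le r_k\le2m_w/|W_k|$. Consider

$$
\tau_k=\iint r_k(x,y)\,\xi_j(dy)\,\xi_i(dx),
$$

with the diagonal included. Write $P_i=P_M^{\mathbf o}(C_i)$. Since $r_k(x,x)=\mathbf 1_{W_k}(x)/|W_k|$ and $\mathbf 1_{C_i\cap C_j}-P_iP_j=g_ig_j+P_jg_i+P_ig_j$, we have

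$$
(\widehat\sigma_{ij})_k=\tau_k+|W_k|^{-1/2}\bigl(P_jY_k(C_i)+P_iY_k(C_j)\bigr).
$$

The last term tends to $0$ in $L^2$ by Lemma 3.1. It remains to show that $\mathbb E\tau_k\to\sigma_{ij}$ and $\operatorname{Var}\tau_k\to0$.

**The mean.** We have $\int r_k(x,x+h)\,dx=w(\|h\|/a_k)$. By (2.3), Lemma 3.1 and dominated convergence,

$$
\mathbb E\tau_k=\int w\Bigl(\frac{\|h\|}{a_k}\Bigr)\mu_{ij}(dh)\longrightarrow\mu_{ij}(\mathbb R^d)=\sigma_{ij}.
$$

**The variance.** Put $a=r_wa_k+1$ and write

$$
\tau_k=\sum_{z\in H_k}U_z,\qquad U_z=\int_{E_z}\int r_k(x,y)\,\xi_j(dy)\,\xi_i(dx).
$$

The variable $U_z$ is $\mathcal A(z+K_a)$-measurable, and $|U_z|\le2m_w\mathbf X(E_z)\mathbf X(z+K_a)/|W_k|$. The Cauchy–Schwarz inequality gives $\|U_z\|_p\le ca^d/|W_k|$. Using (2.4), then (2.2) and (2.6), and finally (4.2), we conclude that

$$
\operatorname{Var}\tau_k\le2\sum_{y,z\in H_k}\|U_y\|_p\|U_z\|_p\,\theta_a(|y-z|)^\varepsilon\le c\,\frac{a^{2d}}{|W_k|^2}\cdot|W_k|\,a^d=c\,\frac{a^{3d}}{|W_k|}\longrightarrow0.\qquad\square
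$$
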